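\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\emb}{\overline{\mathrm{Emb}}_c(\coprod_{i=1}^r\R^{m_i},\R^d)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hR}[1]{\underset{#1}{\mathrm{hRmod}}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}

\title{\textbf{Homology and homotopy of high dimensional\\ string links at an odd prime}}
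\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Songhafouo Tsopm\'en\'e and Turchin expressed the rational homology and homotopy of spaces of high dimensional string links by graph-complexes. Fresse, Turchin and Willwacher extended the homotopy statement to all codimensions $\geq3$. We prove that an integral form of the homotopy complex computes the homotopy groups at any odd prime $p$, in every codimension $\geq 3$, in an explicit range of degrees. This range is optimal as soon as two components have the maximal dimension. In a range of length about $p$ times the codimension, we show that the homotopy groups are those of a wedge of Moore spectra on the graph-homology.

We also prove a $p$-local form of the homology statement, and we extend both rational statements, for the stages of the Goodwillie--Weiss tower, to codimension two. The proofs use a Galois action and cabling maps in place of formality.
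\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Rationally, the homology and the homotopy of spaces of high dimensional string links are given by graph-complexes. In this paper we determine in which degrees these complexes, taken with integer coefficients, compute the homotopy groups at a given odd prime, and what has to be added to them in higher degrees.

Fix $m_1,\ldots,m_r\geq1$, put $m=\max m_i$, and let $d\geq m+2$. Write $\R^d=\R^{d-2}\times\C$, choose distinct integers $\zeta_i$, and let $L$ be the union of the planes $L_i=\R^{m_i}\times\{\zeta_i\}$. We study $\emb$, the homotopy fiber of the map from embeddings to immersions $L\to\R^d$, both agreeing with the inclusion outside a compact set. The inclusion is the base point. We write $X=L\cup\{\infty\}=\vee_{i=1}^rS^{m_i}$.

For $d>2m+1$, Songhafouo Tsopm\'en\'e and Turchin \cite[Theorems~0.1 and~0.2]{ST} computed the rational homology and homotopy of this space. They conjectured that the homotopy statement holds whenever $d-m\geq3$, and Fresse, Turchin and Willwacher proved this \cite[Corollary~1.3]{FTW20}. Both works rest on the relative formality of the little discs operads and give no information on torsion.

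To state our results we need integral forms of the complexes of \cite{ST}. Let $\Gamma$ be the category of finite pointed sets and $\Omega$ that of finite sets and surjections. Right modules are contravariant functors to chain complexes of abelian groups, and $\mathrm{hRmod}$ denotes the derived complex of maps. The cross effect $A\mapsto\widehat A$ is an equivalence from right $\Gamma$-modules to right $\Omega$-modules \cite{Pi}. The configuration spaces $C(k,\R^d)$ provide the right $\Gamma$-modules
\[
\Pi_t=\pi_{t(d-2)+1}C(\bullet,\R^d)/\text{torsion},\qquad \mathcal H_t=H_{t(d-1)}(C(\bullet,\R^d),\Z),
\]
placed in degrees $t(d-2)+1$ and $t(d-1)$. The integer $t$ is called the complexity. Define
\[
\K^t_\pi=\hR{\Omega}\big(\widetilde C_*(X^{\wedge\bullet}),\widehat\Pi_t\big),\qquad
\K^t_H=\hR{\Omega}\big(\widetilde C_*(X^{\wedge\bullet}),\widehat{\mathcal H}_t\big),
\]
and $\K_\pi=\bigoplus_{t\geq1}\K_\pi^t$, $\K_H=\bigoplus_{t\geq0}\K_H^t$. After tensoring with $\Q$ these become the complexes of \cite[Theorems~0.1 and~0.2]{ST}, hence the hairy graph-complexes of \cite[Section~2]{ST}.

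Throughout, $p$ is an odd prime. Our main result is the following.

\begin{thm}\label{t:main}
Let $d-m\geq3$, and put
\[
N_p=\begin{cases}2p+d-2m-4&\text{if }d-m\geq4,\\ 2p-m-2&\text{if }d-m=3.\end{cases}
\]
\begin{enumerate}
\item[(a)] For $1\leq j<N_p$ there is an isomorphism
\begin{equation}\label{e:main}
\pi_j\emb\otimes\Zl\cong H_j(\K_\pi)\otimes\Zl .
\end{equation}
\item[(b)] If at least two components have dimension $m$, and $N_p\geq2$, then the two sides of \eqref{e:main} are not isomorphic for $j=N_p$.
\end{enumerate}
\end{thm}

Taking $p$ large recovers the rational homotopy groups in all positive degrees and all codimensions $\geq3$. Part (b) shows that the integral analogue of \cite[Theorem~0.2]{ST} is false. In codimension $\geq4$ the left-hand side of \eqref{e:main} has too much torsion in degree $N_p$, and in codimension $3$ it has too little. The excess comes from the stable homotopy groups of spheres, and our second result accounts for it in a longer range. Let $\mathbb M(H)$ be the Moore spectrum of an abelian group $H$.

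\begin{thm}\label{t:moore}
Let $a=d-m-2\geq1$ and $J_p=(p-1)a-m+\min(a,2p-3)$. For $2\leq j\leq J_p$ there is an isomorphism
\[
\pi_j\emb\otimes\Zl\cong\bigoplus_{i\in\Z}\pi_{j-i}\,\mathbb M\big(H_i(\K_\pi)\big)\otimes\Zl .
\]
\end{thm}

For $d-m\geq4$ and $p\geq5$ this locates the first failure of \eqref{e:main} for arbitrary $m_1,\ldots,m_r$, provided that it is in degree $\geq 2$; see Corollary~\ref{c:first}. The next result concerns homology.

\begin{thm}\label{t:homology}
For $d>2m+1$ and $j\leq(p-1)(d-2)(d-2m-1)/(2m-1)$ there is an isomorphism
\[
H_j(\emb,\Zl)\cong H_j(\K_H)\otimes\Zl .
\]
\end{thm}

Our method also works in codimension two. Let $T_n$ be the $n$th stage of the Goodwillie--Weiss tower. Let $\Omega_n\subset\Omega$ consist of the sets with at most $n$ elements, and for a right $\Gamma$-module $A$ put
\[
K_n(A)=\hR{\Omega_n}\big(\widetilde C_*(X^{\wedge\bullet}),\widehat A\big).
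\]
Rationally, the complexes below are the truncated Koszul complexes of \cite[Subsection~4.5]{ST}.

\begin{thm}\label{t:codim2}
For $d-m\geq2$ and every $n$ there are isomorphisms
\begin{align*}
\pi_jT_n\emb\otimes\Q&\cong\bigoplus_tH_jK_n(\Pi_t)\otimes\Q\qquad(j\geq1),\\
H_jT_nC_*(\emb,\Q)&\cong\bigoplus_tH_jK_n(\mathcal H_t)\otimes\Q\qquad(j\in\Z).
\end{align*}
\end{thm}

For $j=1$ the group $\pi_1T_n$ is nilpotent, and $\pi_1\otimes\Q$ means the vector space underlying its Malcev Lie algebra. For $d-m\geq3$, the second isomorphism is \cite[Theorem~4.10]{ST}, and the first is the positive degree part of \cite[Conjecture~4.11]{ST}, which is within reach of the methods of \cite{FTW20}. For $r=1$ see \cite{FTW17}. The new case is that of several components of codimension two, for example classical string links in $\R^3$. The results of \cite{FTW20} do not apply there, because the link does not lie in a plane of codimension two.

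The closest earlier work is that of Boavida de Brito and Horel \cite{BH21} on long knots, the case $r=m=1$. They use the action of the Grothendieck--Teichm\"uller group on the $p$-completed little discs operads \cite{BHf} to show that many differentials in the Goodwillie--Weiss spectral sequences vanish. They compute $\pi_j\Emb_c(\R,\R^d)\otimes\Zl$ in terms of the second page for $j<2p+2d-4$ (for $j<2p$ if $d=4$). For $r=m=1$, Theorems~\ref{t:main}(a) and~\ref{t:homology} are essentially contained in their work. The idea of separating complexities by Galois weights is theirs, and has its roots in \cite{Su,Pe}. We construct the action differently, from hyperplane arrangements and without operads, so that it applies to links down to codimension two.

Galois weights alone do not suffice for our proofs of Theorem~\ref{t:moore} and of Theorem~\ref{t:main} in codimension three. We combine them with cabling maps. Turchin proposed that cabling realizes the Hodge decomposition for long knots \cite[Section~6]{Tu}; for finite type invariants compare \cite{BN}. The passage from the tower to $\Gamma$-modules follows Arone and Turchin \cite{AT}.

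Several questions are not settled here. We say nothing about $p=2$, nor about $\pi_0$, for which see \cite{Ha}. We do not know whether the ranges of Theorems~\ref{t:moore} and~\ref{t:homology} are optimal. (For knots in $\R^3$ the mod $2$ homology spectral sequence does not collapse \cite{MS}.) Theorem~\ref{t:codim2} is a statement about the tower only, and the tower does not converge for classical knots.

\bigskip
\noindent\textbf{Outline of the paper.}
\begin{enumerate}
\item[-] In Section~\ref{s:tower} we filter the stages of the tower by the Postnikov sections of configuration spaces and identify the layers with the complexes $K_n(A)$.
\item[-] In Section~\ref{s:galois} we construct the Galois action and prove Theorems~\ref{t:homology} and~\ref{t:codim2}.
\item[-] In Section~\ref{s:cabling} we construct the cabling maps and find the degrees in which each of their eigenvalues can occur.
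\item[-] In Section~\ref{s:main} we prove Theorem~\ref{t:main}(a), and part (b) in codimension three.
\item[-] In Section~\ref{s:moore} we prove Theorem~\ref{t:moore} and deduce the remaining cases of Theorem~\ref{t:main}(b).
\end{enumerate}

\section{The Goodwillie--Weiss tower and $\Gamma$-modules}\label{s:tower}

This section sets up the exact sequences on which all the proofs rest. We put $a_i=d-m_i-2$ and $a=d-m-2$. Diagrams of spaces and spectra are homotopy coherent. Two finitely generated abelian groups become isomorphic over $\Zl$ if and only if they do over the $p$-adic integers $\Z_p$, so we may work over $\Z_p$.

\subsection{The complexes $K_n(A)$}

Let $A$ be a right $\Gamma$-module of finitely generated modules over $\Z$ or $\Z_p$, placed in degree $q$. The complex $K_n(A)$ is exact in $A$ and is a homotopy functor of the pointed space $X$. By \cite{Pi} it is equivalent to $\mathrm{hRmod}_{\Gamma_n}(C_*(X^{\times\bullet}),A)$, where $\Gamma_n$ consists of the pointed sets with at most $n$ other elements. Let $\Delta^kX$ be the fat diagonal, and put $P_k=\widetilde C_*(X^{\wedge k}/\Delta^kX)$.

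\begin{lem}\label{l:filt}
The complex $K_n(A)$ has a filtration, natural in $A$ and $X$, with quotients $\hom_{\Sigma_k}(P_k,\widehat A(k))$, $0\leq k\leq n$. The homology of the $k$th quotient is finitely generated and lies in degrees $q-mk\leq j\leq q-k$.
\end{lem}

\begin{proof}
Present $X$ as a pointed simplicial set. In each simplicial degree, $\widetilde C_*(X^{\wedge\bullet})$ is the sum of the projective modules $\Z[\hom_\Omega(\bullet,S)]$, where $S$ runs over the finite sets of simplices other than the base point. So it can be used to compute the derived maps. Faces do not increase $|S|$, and filtering by $|S|$ gives the stated quotients.

The space $X^{\wedge k}/\Delta^kX$ is the one-point compactification of $C(k,L)$. It is a finite $\Sigma_k$-complex of dimension $\leq mk$, free away from the base point. By Poincar\'e duality its reduced homology vanishes below degree $k$.
\end{proof}

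We recall the standard facts about the coefficients.

\begin{lem}\label{l:coeff}
\begin{enumerate}
\item[(a)] The group $\widehat\pi_qC(k,\R^d)$ vanishes if $k\leq1$ or $q\leq(k-1)(d-2)$. It has no $p$-torsion if $q<(k-1)(d-2)+2p-2$.
\item[(b)] The group $\pi_qC(k,\R^d)$ is finite unless $q=t(d-2)+1$, and $\Pi_t\otimes\Q$ is spanned by Whitehead products of $t$ elements of $\pi_{d-1}$.
\item[(c)] The ring $H^*C(k,\R^d)$ is torsion free and generated by the pullbacks of the generator of $H^{d-1}(\R^d\setminus0)$ under the differences of two points. For $t\geq1$ one has $\widehat{\mathcal H}_t(k)=0$ unless $t+1\leq k\leq2t$.
\end{enumerate}
\end{lem}

\begin{proof}
The fibrations $\vee_{k-1}S^{d-1}\to C(k,\R^d)\to C(k-1,\R^d)$ have sections. By the Hilton--Milnor theorem, $\Omega C(k,\R^d)$ is therefore a weak product of spaces $\Omega S^{t(d-2)+1}$, mapped in by Whitehead products. The cross effect is the common kernel of the maps forgetting a point. It consists of the summands for the last fiber that involve all $k-1$ spheres, and these have $t\geq k-1$. Spheres have no $p$-torsion below the stem $2p-3$ \cite{Se}. This gives (a) and (b). For (c) see \cite{Co}: the cross effect has a basis of forests with $k$ vertices, $t$ edges and no isolated vertex.
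\end{proof}

In particular $\widehat\Pi_t(k)=0$ for $k>t+1$, so $\K^t_\pi=K_n(\Pi_t)$ for $n>t$. The two lemmas give, for $t\geq1$ and all $n$,
\begin{align}
H_jK_n(\Pi_t)\neq0&\ \Longrightarrow\ j\geq ta+1-m,\label{e:degpi}\\
H_jK_n(\mathcal H_t)\neq0&\ \Longrightarrow\ t(d-2m-1)\leq j\leq t(d-2)-1.\label{e:degH}
\end{align}

\subsection{Three models for the tower}

Let $M\subset\R^d$ be the union of the complement of a large closed ball and of thin open tubes around the $L_i$. For a set $U$ we write $U_*=U\cup\{\infty\}$. Then $M_*$ is an open regular neighborhood of $X$ in $S^d$, made of a ball around $\infty$ and of one handle of index $m_i$ for each $i$. If $U$ is open in $M$ or in $L$ and contains a neighborhood of infinity, put $F(U)=\overline{\Emb}_c(U,\R^d)$. The restriction $F(M)\to F(L)$ is a weak equivalence, since the normal framings cancel between embeddings and immersions; see the proof of \cite[Proposition~1.2]{ST}.

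We use three posets of open sets $U=U_0\sqcup U_1\sqcup\dots\sqcup U_k$, where $U_1,\ldots,U_k$ are open balls.
\begin{enumerate}
\item[-] In $\D(L)$, the set $U$ is open in $L$, and $U_0$ is the complement of one smooth closed ball in each $L_i$.
\item[-] In $\D(M)$, the set $U$ is open in $M$, and $U_0$ is the complement of a smooth closed ball in $\R^d$.
\item[-] The subposet $\cQ\subset\D(M)$ consists of the $U$ such that $U_0=\{|y|>R\}$, the other parts are round balls centered on $L$ and meeting only one $L_i$, and all the parts have disjoint closures.
\end{enumerate}
There are functors $\D(M)\leftarrow\cQ\to\D(L)$, the second being $U\mapsto U\cap L$. They are compatible with the functors $\kappa(U)=\pi_0(U_*)$ to $\Gamma$. For a contravariant functor $G$ on one of these posets, let $T_nG$ be its homotopy limit over the sets with $k\leq n$. For $\D(L)$ and $\D(M)$ this is the definition of the Goodwillie--Weiss tower \cite{We99}.

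Call $G$ \emph{admissible} if it takes values in pointed simply connected spaces, or in spectra with a common lower bound, and if as a functor to the homotopy category it factors through $\kappa$. The homotopy groups of $G$ are then right $\Gamma$-modules. We always assume that they are finitely generated over $\Z$ or $\Z_p$, and we place $\pi_qG$ in degree $q$.

The functor $F$ is admissible. Indeed, evaluation at one point of each ball is an equivalence $F(U)\to C(k,\R^d)$. Restrictions correspond to forgetting points, doubling them and adding points near infinity, and up to homotopy these maps depend only on the underlying map of pointed sets \cite{AT}. It follows also that $F(U)\to F(U\cap L)$ is an equivalence for $U\in\cQ$.

\begin{prop}\label{p:post}
Let $G$ be admissible, with Postnikov sections $G_{\leq q}$. Put $Y_q=T_nG_{\leq q}$ and $E_{q,j}=H_jK_n(\pi_qG)$.
\begin{enumerate}
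\item[(a)] There are natural exact sequences of groups ($j\geq1$ in the case of spaces)
\begin{equation}\label{e:les}
\pi_{j+1}Y_{q-1}\xrightarrow{\ \partial\ }E_{q,j}\longrightarrow\pi_jY_q\longrightarrow\pi_jY_{q-1}\xrightarrow{\ \partial\ }E_{q,j-1},
\end{equation}
the image of $E_{q,j}$ is central, and $\pi_jT_nG=\pi_jY_q$ for $q$ large.
\item[(b)] The functor $T_n$ lowers connectivity by at most $mn$.
\item[(c)] Restriction from $\D(M)$ or $\D(L)$ to $\cQ$ does not change $T_nG$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following form of the Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA}. Given a poset mapping to the open subsets of a space, if for each point the members containing it form a weakly contractible poset, then the space is the homotopy colimit of these open subsets.

Let $l\leq n$. Given $l$ points of $X$, the sets $U$ with $k\leq n$ and with $U_*$ containing these points form a nonempty poset that is directed downwards: pass to small balls around the points and a small neighborhood of $\infty$. The components of $U_*\cap X$ are contractible when $U$ is in $\D(L)$ or $\cQ$. Hence $\hocolim_U\kappa(U)^l\simeq X^l$ for these two posets. For $\D(M)$ the same argument gives $M_*^l\simeq X^l$. These equivalences are natural in $l$ and compatible with each other. As $\kappa(U)^\bullet$ is the functor represented by $\kappa(U)$, we get for each poset
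\[
\holim_UA(\kappa U)\simeq\hR{\Gamma_n}\Big(\hocolim_U\Z[\kappa(U)^\bullet],A\Big)\simeq K_n(A).
\]
The Postnikov tower of $G$ consists of principal fibrations of diagrams. Applying $T_n$ gives fiber sequences $Y_q\to Y_{q-1}\to B_q$ with $\pi_jB_q=E_{q,j-1}$. By Lemma~\ref{l:filt}, $E_{q,j}=0$ for $q>j+mn$. This proves (a) and (b). Part (c) holds for each $B_q$, hence for each $Y_q$ and for their limit.
\end{proof}

We need two convergence theorems. Since $M$ has handles of index $\leq m$, the theorem of Goodwillie, Klein and Weiss \cite{GW,GK} says that
\begin{equation}\label{e:conv}
F(L)\to T_nF\ \text{ is $(na+1-m)$-connected if }a\geq1.
\end{equation}
For $d>2m+1$, a theorem of Weiss \cite{We04} gives $C_*F(L)\simeq\holim_nT_nC_*F$; compare the proof of \cite[Theorem~1.4]{ST}. It holds with any coefficients.

From now on $G=F^\wedge_p$ is the objectwise $p$-completion, with $\pi_qG=\pi_qF\otimes\Z_p$. Completion is exact on finitely generated nilpotent groups. So \eqref{e:les} and the five lemma show that $\pi_jT_nG$ is the $p$-completion of $\pi_jT_nF$ for $j\geq1$. The same holds for $G_H=(C_*G)^\wedge_p$ and $C_*F$, in all degrees.

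\section{The Galois action}\label{s:galois}

Fix an integer $\lambda>1$ that is a primitive root modulo $p$. In this section we prove the following proposition and deduce Theorems~\ref{t:homology} and~\ref{t:codim2} from it.

\begin{prop}\label{p:galois}
For $d-m\geq2$, the functor $G$ on $\cQ$ has a pointed natural automorphism $\sigma$ that acts by $\lambda^t$ on $\mathcal H_t\otimes\Z_p$ and on $\Pi_t\otimes\Z_p$.
\end{prop}

\subsection{An affine model}

Let $U\in\cQ$ have $k$ balls. The closure of $U\cap L$ is a disjoint union of \emph{pieces} $D_e\times\{\zeta_e\}$, with $D_e\subset\R^{d-2}$ closed and $\zeta_e\in\Z$. There are $k$ flat discs and $r$ unbounded pieces. Put $W=(\R_{>0}\times\R^{d-2})^k$. A pair $(u,z)\in W\times\C^k$, with $u=(\rho_e,x_e)$, moves the $e$th disc by
\[
(x,\zeta)\mapsto(\rho_ex+x_e,\ \zeta+z_e).
\]
The unbounded pieces stay fixed, and for them we set $\rho_e=1$, $x_e=0$, $z_e=0$. Let $S(U)\subset W\times\C^k$ be the open set of pairs for which the moved pieces are disjoint.

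If $U'\subset U$, each piece of $U'$ inherits the parameters of the piece of $U$ containing it. This makes $S$ a contravariant functor to pointed spaces. Each map $S(U)\to S(U')$ is the product of a continuous map in $u$ and a $\Q$-linear map in $z$. Linear interpolation of the parameters gives a regular homotopy to the inclusion, hence a pointed natural map $S(U)\to F(U\cap L)$.

\begin{lem}\label{l:affine}
The map $S(U)\to F(U\cap L)$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $O$ be the complement in $\R^d$ of the unbounded pieces. Recording centers and scales identifies $S(U)$ with an open subset of $C(k,O)\times\R_{>0}^k$. Its fibers over $C(k,O)$ are nonempty and stable under decreasing the scales. Choose a section by a partition of unity. Decreasing the scales until they are below this section, and then increasing them to it, shows that $S(U)\to C(k,O)$ is an equivalence. Radial shrinking of $\R^{d-2}$ into a small ball preserves $O$ and moves $\R^d$ into $O$. So $C(k,O)\to C(k,\R^d)$ is an equivalence too.
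\end{proof}

\subsection{Proof of Proposition~\ref{p:galois}}

Let $\mathcal V$ be the category of affine schemes of finite type over $\Q$, and let $h_V$ be the presheaf represented by $V$. Let $B$ be the colimit preserving functor from presheaves of spaces on $\mathcal V$ to spaces with $B(h_V)=V(\C)$. We first lift $S$ through $B$. Put
\[
\mathbf S(U)(V)=\coprod_{\varphi\colon V\to\mathbb A^k_\Q}\Sing\big\{u\in W:\ \{u\}\times\varphi(V(\C))\subset S(U)\big\}.
\]
By the product form of the restriction maps, $\mathbf S$ is a contravariant functor from $\cQ$ to pointed presheaves. Evaluation gives a pointed natural map $B\mathbf S(U)\to S(U)$. We claim that it is an equivalence.

Let $\mathcal P$ be the set of pairs $\{e,e'\}$ of distinct pieces, not both unbounded. For $I\subset\mathcal P$, let $W_I\subset W$ be the open set where the moved copies of $D_e$ and $D_{e'}$ are disjoint for all $\{e,e'\}\notin I$. Let $Z_I\subset\mathbb A^k_\Q$ be the complement of the hyperplanes $\zeta_e+z_e=\zeta_{e'}+z_{e'}$ for $\{e,e'\}\in I$. Write $I(u)$ for the least $I$ with $u\in W_I$. Write $I(z)$ and $I(\varphi)$ for the greatest $I$ such that $Z_I$ contains $z$, respectively the image of $\varphi$. Then $(u,z)\in S(U)$ if and only if $I(u)\subset I(z)$, and the summand of $\mathbf S(U)(V)$ indexed by $\varphi$ is $\Sing W_{I(\varphi)}$.

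Order the pairs $I\subset J$ so that $I$ increases and $J$ decreases. Consider the maps
\[
\hocolim_{I\subset J}\ W_I\times Z_J(\C)\to S(U),\qquad
\hocolim_{I\subset J}\ \Sing W_I\times h_{Z_J}\to\mathbf S(U).
\]
The first is an equivalence by the Seifert--van Kampen theorem, because the pairs whose open set contains $(u,z)$ have the least element $(I(u),I(z))$. On the summand indexed by $\varphi$, the second is the map $\hocolim_{I\subset J\subset I(\varphi)}W_I\to W_{I(\varphi)}$. It is an equivalence for the same reason. Since $B$ takes the source of the second map to the source of the first, the claim follows.

Let $\widehat B$ be $B$ followed by completion to $p$-profinite spaces \cite{DAG}. It preserves colimits. By the comparison theorem of Artin and Mazur, in the coherent form \cite[Theorem~1.2]{Ca}, the profinite completion of $V(\C)$ is naturally equivalent to the profinite \'etale homotopy type of $V_\C$. A field automorphism $\sigma$ of $\C$ acts on the scheme $V_\C$ naturally in $V\in\mathcal V$. It therefore defines a natural automorphism of $\widehat B$, and so a pointed natural automorphism of $\widehat B\mathbf S$.

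The spaces $S(U)$ are simply connected and of finite type. Hence the limit of the pro-space $\widehat B\mathbf S(U)$ is the usual $p$-completion of $S(U)$, with the same cohomology modulo powers of $p$ \cite{Su,DAG}. By Lemma~\ref{l:affine} this limit is $G(U)$, naturally in $U$. So $\sigma$ acts on $G$.

It remains to compute the action. The difference of the centers of two discs is a map from $\mathbf S(U)$ to the presheaf
\[
\mathbf T(V)=\coprod_{\varphi\colon V\to\mathbb A^1_\Q}\Sing\big\{x\in\R^{d-2}:\ 0\notin\{x\}\times\varphi(V(\C))\big\}.
\]
This presheaf is the homotopy pushout of
\[
\Sing(\R^{d-2}\setminus0)\times h_{\mathbb A^1}\leftarrow\Sing(\R^{d-2}\setminus0)\times h_{\mathbb G_m}\to\Sing(\R^{d-2})\times h_{\mathbb G_m}.
\]
Thus $B\mathbf T\simeq\R^d\setminus0$. The Mayer--Vietoris sequence identifies $H^{d-1}(\widehat B\mathbf T,\Z/p^l)$ equivariantly with $H^1_{\text{\'et}}(\mathbb G_{m,\C},\Z/p^l)$. On this group $\sigma$ acts through the cyclotomic character or its inverse, according to conventions. That character maps $\mathrm{Aut}(\C)$ onto $\Z_p^\times$, so we can choose $\sigma$ acting by $\lambda$ for all $l$. By Lemma~\ref{l:coeff}(c), $\sigma$ acts by $\lambda^t$ on $\mathcal H_t\otimes\Z_p$. By the Hurewicz theorem and Lemma~\ref{l:coeff}(b), it acts by $\lambda^t$ on $\Pi_t\otimes\Z_p$. \qed

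\subsection{Weights}

Suppose that a finite set of operators, not necessarily commuting, acts on a finitely generated $\Z_p$-module $V$. The \emph{weights} of $V$ are the isomorphism classes of its simple subquotients. They are the composition factors of $V/p$, and the set of weights of an extension is the union of those of its two ends.

If $V'$ and $V''$ have no common weight, every equivariant map between them is zero. Moreover every equivariant extension $0\to V'\to V\to V''\to0$ splits over $\Z_p$. Indeed, by the Chinese remainder theorem some polynomial $e$ in the operators acts as $1$ on the weights of $V'$ and as $0$ on those of $V''$. Fitting's lemma splits $V$ into a part where $e$ is invertible and a part where it is topologically nilpotent, and the first part is $V'$.

\begin{lem}\label{l:split}
Let a finite set of operators act on the sequences \eqref{e:les} of an admissible $p$-complete functor $G'$. Suppose that for all $q'<q$ and $i\leq j$ the module $E_{q,i}$ has no weight in common with $E_{q',i}$ or $E_{q',i+1}$. In the case of spaces suppose also that $j\geq1$ and that $\pi_jT_nG'$ is abelian. Then $\pi_jT_nG'\cong\bigoplus_qE_{q,j}$, and both sides have the same weights.
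\end{lem}

\begin{proof}
The image of $\partial\colon\pi_{i+1}Y_{q-1}\to E_{q,i}$ is an iterated extension of subquotients of the $E_{q',i+1}$ with $q'<q$. So it vanishes for $i=j-1$ and $i=j$. Hence $\pi_jT_nG'$ has a finite filtration with quotients $E_{q,j}$. These have no common weights, so the filtration splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:codim2}]
Consider \eqref{e:les} for $G$. The module $E_{q,j}$ is finite unless $q=t(d-2)+1$, and then $\sigma$ acts by $\lambda^t$ on $E_{q,j}\otimes\Q=H_jK_n(\Pi_t)\otimes\Q_p$. The image of $\partial\colon\pi_{j+1}Y_{q-1}\to E_{q,j}$ is an iterated extension of subquotients of the $E_{q',j+1}$ with $q'<q$. The numbers $\lambda^t$ are distinct, so
\begin{equation}\label{e:finite}
\text{every map $\partial$ in \eqref{e:les} has finite image.}
\end{equation}
The rank of $\pi_jT_nF$ is therefore the sum of the ranks of the $E_{q,j}$, which is the first isomorphism. The same argument for $G_H$ gives the second.
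\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homology}]
Put $\varepsilon=d-2m-1\geq1$. By \eqref{e:degH} and Weiss's theorem, $H_j(F(L),\Z_p)=H_jT_nG_H$ for large $n$. We apply Lemma~\ref{l:split} to $G_H$ and the operator $\sigma$. The complex $\K_H^0$ is $\Z$ in degree $0$, and the other $\K^t_H$ have their homology in positive degrees. So the hypothesis can fail only for complexities $t>t'\geq1$ with $t\equiv t'\pmod{p-1}$. By \eqref{e:degH} there is then a degree $i\leq j$ with
\[
(t'+p-1)\varepsilon\leq i\leq t'(d-2)-1.
\]
Since $d-2=\varepsilon+2m-1$, this forces $t'>(p-1)\varepsilon/(2m-1)$. Hence $j\geq i>(p-1)\varepsilon(d-2)/(2m-1)$, which is outside the stated range.
\end{proof}

\section{Cabling maps}\label{s:cabling}

Assume from now on that $d-m\geq3$. In this section we construct operators that detect the Hodge degrees modulo $p-1$.

\begin{lem}\label{l:cable}
For every $\mu\in\Z^r$ there is a diffeomorphism $h$ of $\R^d$, compactly supported and isotopic to the identity, such that $h(M)\subset M$ and the induced self-map of $M_*\simeq X$ is homotopic to the wedge of maps of degrees $\mu_i$.
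\end{lem}

\begin{proof}
For $R$ large and $\delta>0$ small, consider the $(m_i+1)$-disc
\[
\{(x,\zeta_i+v\sqrt{-1}):\ x\in\R^{m_i},\ v\geq\delta,\ |x|^2+v^2\leq R^2\},
\]
with its corners rounded. It misses $L$. Its boundary lies in the union of the $i$th tube and of the complement of the large ball. With $\infty$ added, this union is equivalent to $S^{m_i}$, and the boundary has degree $\pm1$ in it.

Take $|\mu_i-1|$ parallel copies of the disc. Form the connected sum of $L_i$ with their boundaries along disjoint arcs in the $i$th tube, which by general position avoid the discs. Choose the orientations so that the total degree is $\mu_i$. Pushing across the discs gives a compactly supported ambient isotopy from $L$ to the resulting link, which lies in $M$. Let $h_1$ be its end. Then $h_1^{-1}(M_*)$ is a neighborhood of $X$. There is a compactly supported ambient isotopy that preserves $L$ and shrinks $M_*$ into this neighborhood. Compose its end with $h_1$.
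\end{proof}

The diffeomorphism $h$ acts on $\D(M)$ and preserves the number of balls. Conjugation $f\mapsto h^{-1}fh$ is a pointed natural isomorphism $F(hU)\to F(U)$. On configuration spaces it induces $h^{-1}$, which is homotopic to the identity. Restriction along $h$ followed by conjugation is thus a pointed self-map $\psi_\mu$ of $T_nG$. It is defined in the same way for any functor obtained by applying a functorial construction to $G$, and it acts on the sequences \eqref{e:les}. By the proof of Proposition~\ref{p:post}, its action on $K_n(A)$ is induced by the self-map of $X$ of degrees $\mu_i$.

Our operators will be $\sigma$ and the $\psi_\mu$ with $\mu\in\{0,\ldots,p-1\}^r$. By Proposition~\ref{p:post}(c) they all act on the same sequences. For $t\geq1$ and $s\in\Z_{\geq0}^r$ with $1\leq|s|\leq t+1$, where $|s|=\sum s_i$, let $w(t,s)$ be the one-dimensional weight
\[
\sigma\mapsto\lambda^t,\qquad\psi_\mu\mapsto\prod_i\mu_i^{s_i}\qquad\text{in }\Fp,\text{ with }0^0=1.
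\]
It determines $t$ and each $s_i$ modulo $p-1$, and also which $s_i$ are zero. Put
\[
g(t,s)=t+1-|s|,\qquad b(t,s)=(g(t,s)-1)(d-3)+\sum_is_ia_i .
\]
These are the genus and the degree of a unitrivalent hairy graph of complexity $t$ with $s_i$ hairs of color $i$.

\begin{prop}\label{p:hodge}
Every weight of $H_j(\K^t_\pi)\otimes\Z_p$ can be written as $w(t,s)$ with $j\geq b(t,s)$, and also as $w(t,s')$ with $j\leq b(t,s')+g(t,s')$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:filt} it suffices to treat $\hom_{\Sigma_k}(P_k,\widehat\Pi_t(k))\otimes\Z_p$ for $2\leq k\leq t+1$. The space $X^{\wedge k}/\Delta^kX$ is the total cofiber of the diagram of diagonals, indexed by the partitions of $\{1,\ldots,k\}$. The intervals of the partition lattice have homology in top degree only. So there is a spectral sequence, natural in $X$ and converging to $H_*(P_k,\Fp)$, whose first page is a sum of copies of $\widetilde H_*(X^{\wedge l},\Fp)$ shifted up by $k-l$, for $1\leq l\leq k$. Therefore every joint eigenvalue of the $\psi_\mu$ on $H_c(P_k,\Fp)$ is $\prod\mu_i^{s_i}$ for some $s$ with
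\begin{equation}\label{e:c}
1\leq|s|\leq k,\qquad c=k+\sum_is_i(m_i-1).
\end{equation}

The complex $P_k\otimes\Z_p$ is homotopy equivalent to a bounded complex of finitely generated free $\Z_p[\Sigma_k]$-modules. The $\psi_\mu$ generate a finite commutative $\Z_p$-algebra of its homotopy endomorphisms, and such an algebra is a product of local rings. So the complex splits into summands $P_{k,w}$, one for each joint eigenvalue $w$. Let $c_0$ and $c_1$ be the least and greatest degrees \eqref{e:c} among the $s$ giving $w$. The mod $p$ homology of $P_{k,w}$ lies in degrees $[c_0,c_1]$.

Choose a minimal complex of projectives representing $P_{k,w}$. Since $\Fp[\Sigma_k]$ is self-injective, its mod $p$ homology is nonzero in its top and bottom degrees; otherwise the extreme differential would split, contradicting minimality. So this complex lies in degrees $[c_0,c_1]$. Hence the homology of $\hom_{\Sigma_k}(P_{k,w},\widehat\Pi_t(k)\otimes\Z_p)$ has a single weight and lies in degrees between $t(d-2)+1-c_1$ and $t(d-2)+1-c_0$. Finally, \eqref{e:c} gives
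\[
t(d-2)+1-c=b(t,s)+(t+1-k),\qquad0\leq t+1-k\leq g(t,s).\qedhere
\]
\end{proof}

\section{The $p$-local homotopy of string links}\label{s:main}

We now prove Theorem~\ref{t:main}, except for part (b) in codimension $\geq4$. Put
\[
N=a+2p-2-m,\qquad q_0=d+2p-4 .
\]
Thus $N_p=N$ if $a\geq2$, and $N_p=N-1$ if $a=1$. Fix $n\geq2$ with $na+1-m>N+1$. By \eqref{e:conv}, $\pi_jT_nG=\pi_jF(L)\otimes\Z_p$ for $1\leq j\leq N$. These groups are abelian, as concatenation makes $F(L)$ an $H$-space.

Let $\Theta_q\subset\pi_qG$ be the torsion submodule. By Lemmas~\ref{l:filt} and~\ref{l:coeff}(a), arity $k\geq2$ contributes to $K_n(\Theta_q)$ only in degrees
\[
j\geq(k-1)(d-2)+2p-2-mk=N+(k-2)a .
\]
Degree $N$ is reached only for $k=2$ and $q=q_0$. The module $\widehat\Theta_{q_0}$ is concentrated in arity $2$, where it is the group $\Z/p$ generated by $\alpha_1\in\pi_{q_0}S^{d-1}$. Consequently, for $j<N$,
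\begin{equation}\label{e:E}
E_{q,j}=\begin{cases}H_j(\K^t_\pi)\otimes\Z_p&\text{if }q=t(d-2)+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $j=N$ the same holds, except that $E_{q_0,N}$ is an extension of the right-hand side by a quotient of $H_NK_n(\Theta_{q_0})$.

\subsection{Proof of Theorem~\ref{t:main}(a)}

By \eqref{e:E} it suffices to check the hypothesis of Lemma~\ref{l:split}. Let $j<N_p$, let $q=t(d-2)+1$ with $E_{q,j}\neq0$, and let $q'<q$. We must show that $E_{q,j}$ shares no weight with $E_{q',j}$ or $E_{q',j+1}$.

Suppose that $a\geq2$. By \eqref{e:degpi} we have $(t-1)a\leq2p-4$, so $t\leq p-1$. The operator $\sigma$ acts by $\lambda^t$ on $E_{q,j}$, and by $\lambda^{t'}$ with $1\leq t'<t$ on the terms \eqref{e:E} for $q'$. The term coming from $\Theta_{q_0}$ matters only if $q>q_0$, and then $t\geq2$. On that term $\sigma$ acts by $\lambda$, because $\alpha_1$ is a suspension for $d\geq5$. In all cases the eigenvalues differ modulo $p$.

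Suppose that $a=1$. Then $j+1<N$, so \eqref{e:E} describes all the modules involved. By \eqref{e:degpi} we have $t\leq2p-4$. A common weight forces $q'=t'(d-2)+1$ with $t'=t-(p-1)\leq p-3$. By Proposition~\ref{p:hodge} it can be written as $w(t,s)=w(t',s')$ with
\begin{equation}\label{e:sandwich}
b(t,s)\leq j\leq b(t',s')+g',
\end{equation}
where $g'=g(t',s')$. Put $g=g(t,s)$. Modulo $p-1$ we have $s_i\equiv s'_i$ and $g\equiv g'$. Since $s_i'\leq p-2$ and $g'\leq p-3$, it follows that $s_i\geq s'_i$ and $g\geq g'$. Hence
\[
b(t,s)-b(t',s')=(g-g')(d-3)+\sum_i(s_i-s_i')a_i\geq(g-g')+(|s|-|s'|)=p-1>g' .
\]
This contradicts \eqref{e:sandwich}. \qed

\subsection{Proof of Theorem~\ref{t:main}(b) in codimension three}

Let $a=1$ and $m_1=m_2=m$. Then $N=2p-1-m$ and $N+2m=q_0$. We show that $\alpha_1$ supports a nonzero boundary map.

Let $G'$ be an admissible functor on $\D(L)$ that is contractible on sets with at most one ball, and let $G'(2)$ be its value on a set with two balls. Weiss's description of homogeneous functors \cite{We99} identifies $T_2G'$, naturally in $G'$, with a space of compactly supported sections over the unordered pairs of points of $L$. The component $L_1\times L_2$ contributes a factor $\Omega^{2m}G'(2)$. Let
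\[
\gamma\colon T_nG'\to T_2G'\to\Omega^{2m}G'(2)
\]
be the projection. On $F(L)$ it is the generalized linking number \cite{Mu}. It sends a link $f$ to the class, relative to the standard link, of the Gauss map $(x,y)\mapsto(f_1(x)-f_2(y))/|f_1(x)-f_2(y)|$.

\begin{lem}\label{l:gauss}
The map $\gamma\colon\pi_NF(L)\otimes\Z_p\to\pi_{q_0}S^{d-1}\otimes\Z_p$ is zero.
\end{lem}

\begin{proof}
The map factors through $\pi_N\Emb_c(L_1\sqcup L_2,\R^d)$. Restriction to $L_1$ is a fibration with fiber $\Emb_c(L_2,\R^d\setminus L_1)$. It has a homotopy section, obtained by shrinking a knot until a fixed hyperplane separates it from $L_2$. On the image of this section the Gauss map lands in a hemisphere, so its class is zero.

On the fiber, the Gauss map is defined for all continuous maps $L_2\to\R^d\setminus L_1\simeq S^2$ that are standard at infinity. So there it factors through $\pi_N\Omega^mS^2=\pi_{2p-1}S^2$. This group is finite of order prime to $p$ \cite{Se}.
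\end{proof}

Suppose that all the maps $\partial\colon\pi_NY_{q-1}\to E_{q,N-1}$ vanish. Then $\pi_NT_nG\to\pi_NY_{q_0}$ is onto. Since $\widehat\Theta_{q_0}$ is concentrated in arity $2$, we have $K_n(\Theta_{q_0})\simeq K_2(\Theta_{q_0})$. So there is a class $x\in H_NK_n(\Theta_{q_0})$ with $\gamma(x)=\alpha_1$. Lift its image in $\pi_NY_{q_0}$ to $y\in\pi_NT_nG$. By naturality $\gamma(y)=\alpha_1\neq0$, contradicting Lemma~\ref{l:gauss}.

So some $\partial$ with target $E_{q,N-1}$ is nonzero. By \eqref{e:finite} all these maps have finite image. By \eqref{e:les}, the torsion subgroup of $\pi_{N-1}T_nG$ therefore has strictly smaller order than that of $\bigoplus_qE_{q,N-1}$. By \eqref{e:E} this sum is $H_{N-1}(\K_\pi)\otimes\Z_p$, and $N-1=N_p$. \qed

\section{Graph-homology and the stable stems}\label{s:moore}

In this section we prove Theorem~\ref{t:moore}. We first replace the space of links by a spectrum, and then split this spectrum by weights.

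All spectra are $p$-complete, bounded below and of finite type over $\Z_p$. If $e$ is a self-map of such a spectrum, the $p$-completed telescope of $e$ retains exactly the Fitting summands of the homotopy and homology groups on which $e$ is invertible.

\subsection{A stable replacement}

We use the classical splitting by power maps. For a simply connected $p$-complete space $Z$ of finite type, let $\theta$ be the $\lambda$th power map of $\Omega Z$. Let $\Phi Z$ be the $p$-completed telescope of the self-map $1-(\theta-\lambda)^{p-1}$ of $\Sigma^\infty\Omega Z$. This is functorial in $Z$, and there is a natural map $\Omega Z\to\Omega^\infty\Phi Z$.

\begin{lem}\label{l:phi}
Let $Z=C(k,\R^d)^\wedge_p$ and $i<p(d-2)$.
\begin{enumerate}
\item[(a)] The Hurewicz map identifies $H_i\Phi Z$ with $\Pi_t(k)\otimes\Z_p$ if $i=t(d-2)$, $t\geq1$. For other $i$ one has $H_i\Phi Z=0$.
\item[(b)] The map $\pi_i\Omega Z\to\pi_i\Phi Z$ is an isomorphism.
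\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak t=\pi_*\Omega Z/\text{torsion}$. Combine the decomposition in the proof of Lemma~\ref{l:coeff} with Serre's splitting $\Omega S^{2l}\simeq S^{2l-1}\times\Omega S^{4l-1}$ at odd primes. This writes $\Omega Z$ as a product of spaces $Z_y$, indexed by a basis $\{y\}$ of $\mathfrak t$. If $y$ has odd degree $e$, then $Z_y=S^e$. If $e$ is even, then $Z_y=\Omega S^{e+1}$, mapped in by a loop map.

So the homology of $\Omega Z$ has a basis of ordered monomials in the primitive classes $y$, with exponent at most one on the odd classes. Commutators of elements of $\mathfrak t$ lie in $\mathfrak t$. Hence $\theta$ acts on a monomial of length $l$ by $\lambda^l$ modulo shorter monomials. In degrees below $p(d-2)$ we have $l<p$, and then $\lambda^l\equiv\lambda$ only for $l=1$. This proves (a).

The spectrum $\Sigma^\infty\Omega Z$ is a wedge of spheres. So $\Phi Z$ has free homology and a surjective Hurewicz map, and it is a wedge of spheres too. By (a), below dimension $p(d-2)$ it has one sphere $\mathbb S^e$ for each $y$. We claim that, in degrees below $p(d-2)$, the map $\pi_*Z_y\to\pi_*\Phi Z$ is the stabilization followed by the inclusion of this sphere.

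For $e$ odd this is clear. For $e$ even the map factors through $\Phi S^{e+1}$, which is the wedge of $\mathbb S^e$ and of spheres of dimension $\geq pe$. The evaluation $\Sigma^\infty\Omega S^{e+1}\to\mathbb S^e$ intertwines $\theta$ with $\lambda$. It therefore factors through $\Phi S^{e+1}$, and this proves the claim.

Finally, the stabilization $\pi_iS^{2l-1}\to\pi_i\mathbb S^{2l-1}$ is an isomorphism at $p$ for $i<2pl-3$ \cite{Se}. For either parity of $e$, the stabilization of $\pi_iZ_y$ is thus an isomorphism for $i<pe$. As $e\geq d-2$, part (b) follows.
\end{proof}

The functor $\Phi G$ is admissible. Put $\cE=\Sigma\,T_p\Phi G$. The operators $\sigma$ and $\psi_\mu$ act on this spectrum.

\begin{prop}\label{p:stable}
\begin{enumerate}
\item[(a)] For $2\leq j\leq pa-m$ one has $\pi_jF(L)\otimes\Z_p\cong\pi_j\cE$.
\item[(b)] For $j\leq pa$ one has $H_j\cE\cong\bigoplus_{t<p}H_j(\K^t_\pi)\otimes\Z_p$, with the same weights.
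\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:phi}(b), the functors $\Omega G$ and $\Omega^\infty\Phi G$ have the same Postnikov section below degree $p(d-2)$. By Proposition~\ref{p:post}(b), passing to this section does not change $\pi_iT_p$ for $1\leq i<p(d-2)-pm=pa$. So $\pi_jT_pG\cong\pi_j\cE$ for $2\leq j\leq pa$. Now (a) follows from \eqref{e:conv} with $n=p$.

The functor $T_p$ commutes with smashing with a finite spectrum, and it lowers connectivity by a bounded amount. As $H\Z$ has finite skeleta, $H\Z\wedge\cE\simeq\Sigma\,T_p(H\Z\wedge\Phi G)$. Apply Proposition~\ref{p:post} to the right-hand side. The homology of $\Phi G$ in degrees $\geq p(d-2)$ contributes only in degrees $>pa$. By Lemma~\ref{l:phi}(a), the rest contributes $K_p(\Pi_t)=\K^t_\pi$ for $1\leq t<p$. The eigenvalues $\lambda^t$ of $\sigma$ are distinct modulo $p$ for these $t$, so Lemma~\ref{l:split} gives (b).
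\end{proof}

\subsection{Proof of Theorem~\ref{t:moore}}

Let $\mathcal W$ be the finite set of weights $w(t,s)$ with $t<p$. For $w\in\mathcal W$ choose an integer polynomial $e_w$ in the operators that takes the value $1$ on $w$ and $0$ on the other members of $\mathcal W$. For a module $V$, let $V_w$ be the Fitting summand on which $e_w$ is invertible. It is exact in $V$. If the weights of $V$ lie in $\mathcal W$, then $V\to\bigoplus_wV_w$ is an isomorphism. Indeed, this is clear for simple modules, hence holds for each $V/p^l$, and hence for $V$.

Let $\cE_w$ be the $p$-completed telescope of $e_w$ on $\cE$. By Propositions~\ref{p:stable}(b) and~\ref{p:hodge}, the map $\cE\to\bigvee_w\cE_w$ is an isomorphism on $H_j$ for $j\leq pa$. So it is an isomorphism on $\pi_j$ for $j<pa$, and in particular for $j\leq J_p$. We claim that
\begin{equation}\label{e:moore}
\pi_j\cE_w\cong\bigoplus_i\pi_{j-i}\,\mathbb M(H_i\cE_w)\qquad\text{for }j\leq J_p .
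\end{equation}
Recall that for a $(b-1)$-connected $p$-complete spectrum the Hurewicz map is an isomorphism in degrees below $b+2p-3$.

Suppose first that $w=w(t,s)$ for a unique pair $(t,s)$ with $t<p$. Put $b=b(t,s)$. By Proposition~\ref{p:hodge}, the homology of $\cE_w$ in degrees $\leq pa$ lies in degrees $b\leq i\leq b+p-1$. Since $p-1<2p-3$, the Hurewicz map is an isomorphism in these degrees. So there are maps $\Sigma^i\mathbb M(H_i\cE_w)\to\cE_w$, for $i\leq pa$, whose sum is a homology isomorphism in degrees $\leq pa$. This gives \eqref{e:moore}.

Otherwise $w=w(t,s)=w(t,s')$ with $s\neq s'$, since $w$ determines $t<p$. For some $i$, the numbers $s_i$ and $s'_i$ are distinct, positive and congruent modulo $p-1$. One of them is then at least $p$, which forces $t=p-1$. By \eqref{e:degpi}, the homology of $\cE_w$ vanishes below degree $b=(p-1)a+1-m$. As $J_p<b+2p-3$, both sides of \eqref{e:moore} equal $H_j\cE_w$.

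Now sum \eqref{e:moore} over $w$ and apply Proposition~\ref{p:stable}. By \eqref{e:degpi}, the complexes $\K^t_\pi$ with $t\geq p$ have no homology in degrees $\leq J_p$. This proves the theorem. \qed

\subsection{The first degree of failure}

\begin{coro}\label{c:first}
Let $d-m\geq4$, and let $\nu$ be the lowest degree in which $H_*(\K_\pi)\otimes\Zl$ is nonzero. Assume that $p\geq5$, or that $d-m$ is even, or that two components have dimension $m$. Then \eqref{e:main} holds for $2\leq j<\nu+2p-3$. If $j=\nu+2p-3\geq2$, then
\[
\pi_j\emb\otimes\Zl\cong\big(H_j(\K_\pi)\otimes\Zl\big)\oplus\big(H_\nu(\K_\pi)\otimes\Z/p\big),
\]
and \eqref{e:main} fails.
\end{coro}

\begin{proof}
At $p$, the stable stems vanish in degrees $1,\ldots,2p-4$, and the next one is $\Z/p$. So the statement follows from Theorem~\ref{t:moore} once we know that $\nu+2p-3\leq J_p$.

By \eqref{e:degpi}, $\nu\geq a+1-m$. If two components have dimension $m$, or if $d-m$ is even, the graph with one edge and two hairs is a nonzero rational class in this degree. Then $\nu+2p-3=a+2p-2-m=N_p$, and since $a\geq2$,
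\[
J_p-N_p=(p-2)a+\min(a,2p-3)-(2p-2)\geq0 .
\]
In the remaining case $a\geq3$ is odd and $p\geq5$. The tripod on a component of dimension $m$ is then a nonzero rational class of degree $2a+1-m$ \cite[Section~3]{ST}. Hence
\[
J_p-(\nu+2p-3)\geq(p-3)a+\min(a,2p-3)-(2p-2)\geq p-4>0.\qedhere
\]
\end{proof}

When two components have dimension $m$, the proof shows that $\nu+2p-3=N_p$. This gives Theorem~\ref{t:main}(b) in codimension $\geq4$.

\end{document}
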